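\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newproof{pf}{Proof}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Tight Bounds for the Length of Pliable Index Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In pliable index coding a server broadcasts to $n$ clients, each of which already knows some of the server's messages and is content to learn any $t$ further ones. The aim is to make the broadcast as short as possible. The problem is a relaxation of conflict-free colouring of hypergraphs.

For $t=1$ it is known that $O(\log^2 n)$ transmissions always suffice and that $\Omega(\log n)$ may be necessary. We close this gap by constructing explicit instances which require $\Omega(\log^2 n)$ transmissions for every code, linear or not, over every alphabet. For general $t$ the worst-case length is $\Theta(t\log n+\log^2 n)$. We also determine the worst-case length, up to an absolute constant factor, when every client lacks at most $r$ messages and every message is unknown to at most $\Delta$ clients. This requires a new upper bound, which is attained by linear codes over every finite field.

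The upper bound adapts the random rounds used by Kamyczura and Przyby{\l}o for the conflict-free chromatic index. The lower bound rests on sets of integers whose gaps have a small product.
\end{abstract}

\maketitle

\section{Introduction}

All hypergraphs in this paper are finite, and $\log$ stands for the logarithm to base $2$.
Suppose that a server holds $m$ messages, each a symbol of some alphabet, and that each of $n$ clients knows some of them in advance. A \emph{pliable index code} is a rule for broadcasting a sequence of symbols from which every client can decode $t$ messages that it did not know, no matter which ones. The number of broadcast symbols is the \emph{length} of the code. An instance is described by a hypergraph $H$ whose vertices are the messages and which has one edge for each client, consisting of the messages which this client lacks. We denote the optimal length by $\beta_t(H)$. The basic case is $t=1$.

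The problem was introduced by Brahma and Fragouli~\cite{BF} as a variant of index coding~\cite{BBJK}, in which every client demands one specified message and $n$ transmissions may be necessary. It is closely related to \emph{conflict-free colourings} of hypergraphs~\cite{EvenEtAl,PachTardos}, where every edge must contain a vertex whose colour is not repeated in that edge. Indeed, if the server sends the sum of the messages in each colour class, then every client can decode a uniquely coloured message; see~\cite{KMK}.

Pliability shortens the broadcast exponentially. Brahma and Fragouli~\cite{BF} showed that for $t=1$ a length of $O(\log^2 n)$ is achievable when $m$ is polynomial in $n$. Song and Fragouli~\cite{SF} gave a deterministic algorithm which yields
\begin{equation}\label{OldUpper}
\beta_t(H)=O(t\log n+\log^2 n)
\end{equation}
for every instance. In the opposite direction, they found instances for which linear codes must have length
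\begin{equation}\label{OldLower}
\Omega(t+\log n),
\end{equation}
and proved that for $t=1$ random instances of constant density need only $\Theta(\log n)$ transmissions. This left a gap of a factor of $\log n$.

Later work refined the upper bounds. Krishnan, Mathew and Kalyanasundaram~\cite{KMK} used conflict-free colourings to prove that
\begin{equation}\label{OldLocal}
\beta_1(H)=O(\log^2\Gamma)~~~{\rm and}~~~\beta_t(H)=O\bigl((t+\log\Gamma)\log m\bigr)
\end{equation}
if every edge meets at most $\Gamma$ other edges. They also showed that the term $t\log m$ cannot be improved by more than a factor of order $\log t$. Sowjanya, Subramanian and Krishnan~\cite{SSK} proved that
\begin{equation}\label{OldDegree}
\beta_1(H)\leq\Delta,
\end{equation}
where $\Delta$ is the maximum degree of $H$. Lower bounds valid for all codes were obtained for several structured families by means of chains of decoding clients~\cite{LT,OVK,SSK}. To our knowledge, however, no lower bound for $\beta_1$ growing faster than $\log n$ has been established, even for linear codes.

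For the colouring problems behind these upper bounds, the square of the logarithm is known to be necessary. This was shown by probabilistic constructions of Alon, Bar-Noy, Linial and Peleg~\cite{ABLP} for radio broadcast, and of Glebov, Szab\'o and Tardos~\cite{GlebovEtAl} for the conflict-free chromatic number of graphs. These results do not apply to codes, since a client may combine several transmissions. Our main result implies that the same order is nevertheless correct for arbitrary codes:
\begin{equation}\label{NewGlobal}
\max\{\beta_t(H): H {\rm~has~at~most~} n {\rm~edges}\}=\Theta(t\log n+\log^2 n).
\end{equation}
Thus~(\ref{OldUpper}) is tight for every $t$, and so is the first bound in~(\ref{OldLocal}). The instances are explicit, and the lower bound holds for nonlinear codes over any alphabet.

We obtain~(\ref{NewGlobal}) from a more general theorem, which gives the worst-case length as a function of $t$, $n$, $\Delta$ and the maximum size $r$ of an edge. In this generality the earlier upper bounds are not tight. For instance, let $t=1$, put no restriction on $n$, and set $M=\max\{r,\Delta\}$ and $\mu=\min\{r,\Delta\}$. If $\mu\geq 2\log M$, then the worst-case length is
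\begin{equation}\label{NewLocal}
\Theta\left(\log M\cdot\log\frac{\mu}{\log M}\right).
\end{equation}
When $\Delta$ is about $\log^2 r$, this is $\Theta(\log r\log\log r)$, whereas~(\ref{OldLocal}) and~(\ref{OldDegree}) give only $O(\log^2 r)$.

Part of our argument draws on the proof by Kamyczura and Przyby{\l}o~\cite{KP} that the conflict-free chromatic index of a graph is at most $(1+o(1))\log\Delta$. They run random rounds, each of which satisfies about half of the remaining edges at a vertex. They apply the Local Lemma to vertices rather than edges, so that the unlucky edges cost only an additive term. Our upper bound follows this scheme. They also group the rounds into blocks, in order to pay for an expensive step once per block rather than once per round. The accounting in our lower bound resembles this, although the construction which makes it possible is of a different nature.

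The next section contains the definitions and the main result, Theorem~\ref{MainThm}. In Section~\ref{SectionAuxiliary} we give three auxiliary constructions of linear codes. These are combined with the random rounds in Section~\ref{SectionUpper}, where the upper bound is proved. Section~\ref{SectionLower}, which can be read directly after Section~\ref{SectionPrelim}, contains the lower bounds, the derivation of~(\ref{NewGlobal}) and~(\ref{NewLocal}), and some closing remarks.

\section{Preliminaries and main result}\label{SectionPrelim}

We write $[k]=\{1,\ldots,k\}$. Let $H=(V,\cE)$ be a hypergraph, possibly with repeated edges. The \emph{degree} of a vertex is the number of edges containing it. Whenever $t$ messages are requested, we assume that all edges have at least $t$ vertices.

Let $\Sigma$ be a finite alphabet with $q\geq 2$ symbols. A \emph{$t$-code} for $H$ consists of a map $\phi:\Sigma^V\to Y$ into a finite set, together with a decoder for each $E\in\cE$. For every $x\in\Sigma^V$, this decoder is given $\phi(x)$ and the restriction of $x$ to $V\setminus E$, and must output $t$ distinct vertices $v\in E$ along with the values $x_v$. The \emph{length} of the code is $\log_q|Y|$, and $\beta_t(H)$ is the infimum of the lengths of $t$-codes for $H$ over all alphabets. Clearly, $\beta_t(H)\geq\beta_1(H)$.

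Usually the vertices decoded by a client are fixed in advance. We let them depend on $x$, as in the very pliable codes of Ong and Vellambi~\cite{OV}. This only strengthens our lower bounds. The codes which we construct are of the following standard kind.

Let $\F$ be a finite field, and let $\langle\cdot,\cdot\rangle$ be the usual bilinear form on $\F^\ell$. Given vectors $a_v\in\F^\ell$ for $v\in V$, we call a vertex $v\in E$ \emph{recoverable in $E$} if there is $u\in\F^\ell$ such that
$$\langle u,a_v\rangle=1~~~{\rm and}~~~\langle u,a_w\rangle=0~~{\rm for~all}~w\in E\setminus\{v\}.$$
If the server sends $\phi(x)=\sum_{w\in V}x_wa_w$, then the client $E$ obtains $x_v$ by subtracting the known terms from $\langle u,\phi(x)\rangle$. An edge is \emph{satisfied} if at least $t$ of its vertices are recoverable in it. If all edges are satisfied, we call $(a_v)_{v\in V}$ a \emph{linear $t$-code} of length $\ell$; in this case $\beta_t(H)\leq\ell$. By concatenating vectors, we may satisfy different sets of edges separately and add up the lengths.

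\begin{theorem}\label{MainThm}
Let $t,n,r,\Delta$ be positive integers such that $2\leq\Delta\leq n$ and $r\geq\tau$, where $\tau=t+\log\Delta$. Set
$$L=\min\left\{\Delta,\ \log n,\ \log\frac{2r}{\tau}\right\}~~~{\rm and}~~~B=L\left(t+\log\frac{2\Delta}{L}\right).$$
Let $\mathcal{H}$ be the class of hypergraphs with at most $n$ edges, maximum degree at most $\Delta$, and all edge sizes between $t$ and $r$. Then:
\begin{description}
\item[(a)] every $H\in\mathcal{H}$ has a linear $t$-code of length at most $360B$ over every finite field;
\item[(b)] some $H\in\mathcal{H}$ with at most $r$ vertices has $\beta_t(H)\geq B/404$.
\end{description}
\end{theorem}

The constants are not optimised. The remaining range $r<\tau$ is simple, and we return to it in Section~\ref{SectionLower}.

Note that $1\leq L\leq\Delta$ and $\tau\geq2$. The function $y\mapsto y(t+\log(2\Delta/y))$ is concave, and its values at $1$ and $\Delta$ are $\tau+1$ and $(t+1)\Delta\geq\tau+1$. Hence
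\begin{equation}\label{Bbounds}
B\geq\tau+1\geq3~~~{\rm and}~~~B\geq L.
\end{equation}

Apart from Markov's inequality, our only probabilistic tool is the following; see e.g.~\cite{AlonSpencer}.

\begin{lemma}[Lov\'asz Local Lemma]\label{LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D$ of the others. If $ep(D+1)\leq1$, then with positive probability none of them occurs.
\end{lemma}

A uniformly random vector of $\F^\ell$ lies in the span of $i$ given vectors with probability at most $|\F|^{i-\ell}$. Summing over $0\leq i<s$ gives a standard estimate.

\begin{observation}\label{RandomVectors}
Let $s\leq\ell$. The probability that at most $s$ vectors, chosen uniformly and independently from $\F^\ell$, are linearly dependent is less than $2^{s-\ell}$.
\end{observation}

\section{Auxiliary upper bounds for linear codes}\label{SectionAuxiliary}

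In this section and the next, $\F$ is an arbitrary fixed finite field. We begin with two simple bounds, one for small degrees and one for small edges. The first is the usual greedy conflict-free colouring, cf.~\cite{CDOP,PachTardos}.

\begin{observation}\label{Greedy}
Every hypergraph with maximum degree at most $\Delta$ has a linear $t$-code of length $t\Delta+1$.
\end{observation}

\begin{pf}
Order the vertices, and call the first $t$ vertices of an edge its \emph{witnesses}. Colour the vertices in this order with colours from $[t\Delta+1]$, so that each $v$ avoids the colours of all earlier witnesses of the edges containing $v$.

Let $w$ be a witness of $E$ and let $v\in E\setminus\{w\}$. The earlier of $v$ and $w$ is a witness of $E$, so their colours differ. Hence, if $a_v$ is the standard basis vector indexed by the colour of $v$, then all witnesses of $E$ are recoverable in $E$.
\qed
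\end{pf}

\begin{observation}\label{SmallEdges}
Every hypergraph with maximum degree at most $\Delta$ and edges of size at most $s$ has a linear $t$-code of length $2s+\lceil\log\Delta\rceil+1$.
\end{observation}

\begin{pf}
Denote this length by $\ell$, and choose the vectors $a_v\in\F^\ell$ uniformly and independently. By Observation~\ref{RandomVectors}, the vectors on a given edge are linearly dependent with probability less than $2^{s-\ell}$. Every edge meets at most $s\Delta-1$ other edges, and
$$e\,2^{s-\ell}s\Delta\leq e\,s\,2^{-s-1}<1.$$
By Lemma~\ref{LLL}, for some choice the vectors on every edge are linearly independent. Then every vertex of every edge is recoverable in it.
\qed
\end{pf}

We say that a set $S\subseteq V$ \emph{isolates} a vertex $v$ in an edge $E$ if $S\cap E=\{v\}$. In this case the sum of the messages in $S$ reveals $x_v$ to the client $E$.

Suppose that $\cE$ is partitioned into classes $\cE_1,\ldots,\cE_J$, and that for each $j\in[J]$ we are given a sequence $S_{j,1},S_{j,2},\ldots$ of subsets of $V$. For $E\in\cE_j$, let $T_E$ be the least $T$ such that at least $t$ distinct vertices are isolated in $E$ by sets among $S_{j,1},\ldots,S_{j,T}$, with $T_E=\infty$ if there is no such $T$. For $v\in V$, set
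\begin{equation}\label{LoadDef}
T_{v,j}=\max\{T_E: v\in E\in\cE_j\}~~~{\rm and}~~~T_v=\sum_{j\in[J]}T_{v,j},
\end{equation}
where the maximum of the empty set is $0$. We call $T_v$ the \emph{load} of $v$.

Sending all relevant sums would cost $\sum_j\max_vT_{v,j}$ transmissions. The next lemma shows that, up to a factor of $2$ and an additive term $J$, the sum and the maximum may be interchanged. It is a dual form of the compression of local colourings from~\cite{KMK,SDL}, where one counts the colours seen by a client. The vectors $u_{j,i}$ in the proof are a weak version of universally decodable matrices, see~\cite{GV}.

\begin{lemma}\label{Merging}
If $K$ is a positive integer and every vertex has load at most $K$, then $H$ has a linear $t$-code of length $2K+J$.
\end{lemma}

\begin{pf}
Set $\ell=2K+J$, and choose vectors $u_{j,i}\in\F^\ell$, for $j\in[J]$ and $i\in[K]$, uniformly and independently. Consider nonnegative integers $k_1,\ldots,k_J$ with sum at most $K$. By Observation~\ref{RandomVectors}, the vectors
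\begin{equation}\label{Prefixes}
u_{j,i},~~~{\rm where}~j\in[J]~{\rm and}~1\leq i\leq k_j,
\end{equation}
are linearly dependent with probability less than $2^{-K-J}$. There are $\binom{K+J}{J}\leq2^{K+J}$ such sequences $k_1,\ldots,k_J$. We may therefore fix the vectors so that all the families~(\ref{Prefixes}) are linearly independent.

Applying this with $k_j=T_{v,j}$, we find for every $v\in V$ a vector $a_v\in\F^\ell$ such that
$$\langle u_{j,i},a_v\rangle=\begin{cases}1&\text{if }v\in S_{j,i},\\0&\text{otherwise,}\end{cases}~~~~{\rm for~all}~j\in[J]~{\rm and}~1\leq i\leq T_{v,j}.$$
Now let $E\in\cE_j$, and suppose that $S_{j,i}$ isolates $v$ in $E$ for some $i\leq T_E$. Every $w\in E$ has $T_{w,j}\geq T_E\geq i$. Thus $\langle u_{j,i},a_w\rangle$ equals $1$ for $w=v$ and $0$ for all other $w\in E$, so $v$ is recoverable in $E$. By the definition of $T_E$, there are $t$ such vertices $v$.
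\qed
\end{pf}

\section{Proof of Theorem~\ref{MainThm}(a)}\label{SectionUpper}

\subsection{General overview of the approach}

Let $H=(V,\cE)\in\mathcal{H}$. We set aside the edges of size $O(\tau)$ and split the rest into at most $L$ classes, in each of which the sizes differ by a factor of at most $2$. Each class is served by its own sequence of rounds. A round consists in choosing a random set of vertices, which isolates a new vertex in a given edge with constant probability. This use of one sampling density per class is standard, see e.g.~\cite{BF,PachTardos}.

If we required all edges to be satisfied after a fixed number of rounds, the Local Lemma would call for about $t+\log(r\Delta)$ rounds in each class, which is too many. Following~\cite{KP}, we watch the vertices instead. If a vertex lies in $d$ edges of some class, then these are typically all satisfied after $O(t+\log d)$ rounds. Some vertices wait longer in some classes. However, the delays in different classes are independent, so the term $\log(r\Delta)$ has to be added to the load only once. Lemma~\ref{Merging} then converts the bound on the loads into a code.

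\subsection{Initial decomposition}

If $L=\Delta$, then $B=(t+1)\Delta$ and we are done by Observation~\ref{Greedy}. We may thus assume that
\begin{equation}\label{Lvalue}
L=\min\left\{\log n,\ \log\frac{2r}{\tau}\right\}.
\end{equation}
Mark $t$ vertices in every edge, assign the zero vector to all unmarked vertices, and remove the unmarked vertices from $V$ and from the edges. It suffices to find a linear $t$-code for the resulting hypergraph, which still belongs to $\mathcal{H}$. Hence we may also assume that $|V|\leq tn$.

Call an edge \emph{small} if it has at most $2\tau$ vertices, and \emph{large} otherwise. For $j\geq1$, let
$$\cE_j=\{E\in\cE:\ 2^j\tau<|E|\leq2^{j+1}\tau\}.$$
If $\cE_j\neq\emptyset$, then $2^j\tau<\min\{r,tn\}$, and so $j<L$ by~(\ref{Lvalue}). Thus the large edges are partitioned into the classes $\cE_1,\ldots,\cE_J$, where $J=\lfloor L\rfloor$. We denote by $d_j(v)$ the number of edges of $\cE_j$ containing $v$.

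\subsection{Random rounds}

For all $j\in[J]$, $i\geq1$ and $v\in V$, we independently put $v$ into a set $S_{j,i}$ with probability
$$p_j=\frac{1}{2^{j+2}\tau}.$$
These sets define the random variables $T_E$, $T_{v,j}$ and $T_v$ for the hypergraph of large edges, as in~(\ref{LoadDef}).

Fix $E\in\cE_j$, and note that $1/4<p_j|E|\leq1/2$. Condition on any outcome of $S_{j,1},\ldots,S_{j,i-1}$ in which fewer than $t$ vertices have been isolated in $E$. Since $|E|>2t$, at least half of the vertices of $E$ have not been isolated. The probability that $S_{j,i}$ isolates one of them is at least
$$\frac{|E|}{2}\,p_j(1-p_j)^{|E|-1}\geq\frac{p_j|E|}{2}\bigl(1-p_j|E|\bigr)\geq\frac1{16}.$$
Consequently, $T_E$ is stochastically dominated by a sum of $t$ independent geometric random variables with success probability $1/16$. Set $z=32/31$. One such variable $Z$ has $\mathbb{E}(z^Z)=z/(16-15z)=2$, and therefore
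\begin{equation}\label{EdgeMoment}
\mathbb{E}\left(z^{T_E}\right)\leq2^t.
\end{equation}

\subsection{Bounding the loads}

Fix $v\in V$. Bounding the maximum in~(\ref{LoadDef}) by a sum, we obtain from~(\ref{EdgeMoment}) that
$$\mathbb{E}\left(z^{T_{v,j}}\right)\leq1+\sum_{E:\,v\in E\in\cE_j}\mathbb{E}\left(z^{T_E}\right)\leq2^t\bigl(1+d_j(v)\bigr).$$
The variables $T_{v,1},\ldots,T_{v,J}$ are independent, and $\sum_jd_j(v)\leq\Delta$. By the AM--GM inequality, and since $(1+\Delta/y)^y$ increases with $y$,
$$\mathbb{E}\left(z^{T_v}\right)\leq2^{tJ}\left(1+\frac{\Delta}{J}\right)^J\leq2^{tL}\left(1+\frac{\Delta}{L}\right)^L\leq2^{tL}\left(\frac{2\Delta}{L}\right)^L=2^B.$$
Consider the event
$$A_v:~~T_v>176B.$$
As $z^{22}>2$, Markov's inequality gives
\begin{equation}\label{AvBound}
\mathbb{P}(A_v)\leq2^Bz^{-176B}\leq2^{-7B}.
\end{equation}

Vertices outside all large edges have load $0$ and can be ignored. For any other vertex $v$, let $U(v)$ be the union of the large edges containing $v$. The event $A_v$ is determined by the random choices made for the vertices in $U(v)$. By~(\ref{Bbounds}) and the inequality $1+\log\tau\leq\tau$,
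$$\log|U(v)|\leq\log\left(2^{J+1}\tau\Delta\right)\leq J+2\tau\leq3B.$$
Moreover, $w\in U(v)$ if and only if $v\in U(w)$. Hence $U(v)$ meets $U(v')$ for at most $2^{6B}$ vertices $v'$, including $v$ itself, and $A_v$ is mutually independent of the events associated with all remaining vertices. Since $e\cdot2^{-7B}\cdot2^{6B}<1$, by~(\ref{AvBound}) and Lemma~\ref{LLL} we may fix the sets $S_{j,i}$ so that all loads are at most $\lfloor176B\rfloor$.

By Lemma~\ref{Merging}, the large edges can now be satisfied by a linear code of length at most
\begin{equation}\label{LargeCost}
2\cdot176B+J\leq353B.
\end{equation}

\subsection{Satisfying the remaining edges}

To the small edges we apply Observation~\ref{SmallEdges} with $s=\lfloor2\tau\rfloor$. By~(\ref{Bbounds}), the length needed is at most
\begin{equation}\label{SmallCost}
4\tau+\log\Delta+2\leq5\tau+1\leq5B.
\end{equation}
By~(\ref{LargeCost}) and~(\ref{SmallCost}), concatenating the two codes yields a linear $t$-code for $H$ of length at most $360B$. \qed

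\section{Lower bounds via products of gaps and concluding remarks}\label{SectionLower}

We use only one property of codes. It restates the acyclic subgraph bound of~\cite{BBJK}, and the decoding chains of~\cite{LT,OVK}, in terms of a set function.

\begin{lemma}\label{Potential}
If $H=(V,\cE)$ has a $t$-code of length $\ell$, then there is a function $f:2^V\to[0,\ell]$ such that:
\begin{description}
\item[(i)] $f(X')\leq f(X)$ whenever $X'\subseteq X$;
\item[(ii)] every edge $E$ contains a set $D$ of $t$ vertices such that $f(X)\leq f(E)-|D\setminus X|$ for all $X\subseteq E$.
\end{description}
\end{lemma}

\begin{pf}
Let $\phi:\Sigma^V\to Y$ be the encoding map and let $q=|\Sigma|$. For $X\subseteq V$, partition $\Sigma^V$ into \emph{$X$-classes}, putting two vectors into the same class if they have the same image under $\phi$ and agree outside $X$. Let $N(X)$ be the largest size of an $X$-class, and set
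$$f(X)=|X|-\log_qN(X).$$
If $X'\subseteq X$, then an $X$-class splits into at most $q^{|X\setminus X'|}$ $X'$-classes, according to the values on $X\setminus X'$. This gives~(i). As $N(\emptyset)=1$ and $N(V)\geq q^{|V|}/|Y|$, we have $f(\emptyset)=0$ and $f(V)\leq\ell$, so all values of $f$ lie in $[0,\ell]$.

Now let $E\in\cE$, and let $C$ be an $E$-class of size $N(E)$. The decoder of $E$ receives the same input for all $x\in C$. Hence it outputs the same set $D$ of $t$ vertices, and all vectors in $C$ agree on $D$. For $X\subseteq E$, the class $C$ therefore splits into at most $q^{|E\setminus X|-|D\setminus X|}$ $X$-classes. Thus $N(E)\leq q^{|E\setminus X|-|D\setminus X|}N(X)$, which is~(ii).
\qed
\end{pf}

To bound $\ell$ from below, we look for a long decreasing sequence of edges along which $f$ drops. The simplest way to obtain one is repeated halving; compare the nested instances in~\cite{KMK,SSK}.

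\begin{observation}\label{Dyadic}
For all positive integers $t$ and $h$ there is a hypergraph $H$ with $t2^{h-1}$ vertices, $2^h-1$ edges, maximum degree $h$ and edges of size at least $t$, such that $\beta_t(H)\geq th/2$.
\end{observation}

\begin{pf}
Take a complete binary tree with $h$ levels and place $t$ vertices at each leaf. For every node, let the vertices at or below it form an edge. Consider any $t$-code of length $\ell$, and let $f$ be given by Lemma~\ref{Potential}. The edge $E$ of an internal node is the disjoint union of the edges of its two children. One of these, say $X$, misses at least half of the set $D$ from~(ii), so $f(X)\leq f(E)-t/2$. The edge $E$ of a leaf has $f(E)\geq t$, by~(ii) with $X=\emptyset$. Descending from the root, we obtain $\ell\geq th/2$.
\qed
\end{pf}

For $t=1$, this argument spends a whole level of the tree on each decoded message. We would like to spend one level on a block of $2k$ messages. To this end, we keep a union of $4k$ intervals, called cells, and remove one cell for each decoded message. When a block ends, we subdivide the surviving cells and start again. The difficulty is that the cells become scattered: allowing all unions of $4k$ cells on $h$ levels would create $2^{\Theta(kh)}$ edges. We prevent this by also discarding, once per block, the more scattered half of the surviving cells.

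For a nonempty set $S$ of integers $s_1<\ldots<s_d$, we call the differences $s_{i+1}-s_i$ its \emph{gaps}. We measure how scattered $S$ is by their product
$$\pi(S)=\prod_{i=1}^{d-1}(s_{i+1}-s_i),$$
which is $1$ if $d=1$. We also set $S^+=\{4s+i: s\in S,\ 0\leq i\leq3\}$.

\begin{observation}\label{Gaps}
Let $S$ be a finite set of integers, and let $k\geq1$.
\begin{description}
\item[$(1^\circ)$] If $|S|\geq2$ and $s\in S$, then $\pi(S\setminus\{s\})\leq2\pi(S)$.
\item[$(2^\circ)$] If $|S|=2k$, then some $S'\subseteq S$ with $|S'|=k$ has $\pi(S')\leq\sqrt{\pi(S)}$.
\item[$(3^\circ)$] If $|S|=k$, then $|S^+|=4k$ and $\pi(S^+)\leq4^k\pi(S)$.
\end{description}
\end{observation}

\begin{pf}
Removing an element either deletes a gap or replaces two gaps $g,g'$ with $g+g'\leq2gg'$. This gives $(1^\circ)$. If $S'$ and $S''$ consist of the $k$ smallest and the $k$ largest elements of $S$, then $\pi(S')\pi(S'')\leq\pi(S)$, which gives $(2^\circ)$. Finally, each gap $g$ of $S$ becomes a gap $4g-3$ of $S^+$, and all other gaps of $S^+$ equal $1$. This gives $(3^\circ)$.
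\qed
\end{pf}

For a fixed $k$, call a set $S$ of integers \emph{admissible} if $2k<|S|\leq4k$ and $\pi(S)\leq2^{8k}$.

\begin{observation}\label{Counting}
Up to translation, there are at most $2^{20k}$ admissible sets.
\end{observation}

\begin{pf}
A set is determined up to translation by its sequence of gaps. The number of sequences of $d$ positive integers with product at most $2^{8k}$ does not exceed
$$\sum_{g_1,\ldots,g_d\geq1}\left(\frac{2^{8k}}{g_1\cdots g_d}\right)^2=2^{16k}\Biggl(\sum_{g\geq1}\frac1{g^2}\Biggr)^d\leq2^{16k+d}.$$
It remains to sum over $d\leq4k-1$.
\qed
\end{pf}

\begin{theorem}\label{Construction}
For all positive integers $k$ and $h$ there is a hypergraph $H_{k,h}$ with $k4^h$ vertices, at most $2^{21k}4^h$ edges, maximum degree at most $2^{22k}h$ and edges of size greater than $2k$, such that
$$\beta_1(H_{k,h})\geq2kh.$$
\end{theorem}

\begin{pf}
For $j\in[h]$, let $Z_j=\{0,1,\ldots,k4^j-1\}$. The vertex set is $V=Z_h$. For $S\subseteq Z_j$, set
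$$E_j(S)=\left\{v\in V:\ \left\lfloor v/4^{h-j}\right\rfloor\in S\right\}.$$
The sets $E_j(\{s\})$, for $s\in Z_j$, are the \emph{cells} of level $j$, and they partition $V$. If $j<h$, then $S^+\subseteq Z_{j+1}$ and
\begin{equation}\label{Refinement}
E_{j+1}(S^+)=E_j(S).
\end{equation}
The edges of $H_{k,h}$ are the sets $E_j(S)$ for all $j\in[h]$ and all admissible $S\subseteq Z_j$. Each of them has more than $2k$ vertices.

By Observation~\ref{Counting}, the number of edges is at most
$$\sum_{j=1}^hk4^j\cdot2^{20k}\leq\frac43k\cdot2^{20k}4^h\leq2^{21k}4^h.$$
A set with at most $4k$ elements has at most $4k$ translates containing a given integer. Hence every vertex lies in at most $4k\cdot2^{20k}\leq2^{22k}$ edges of each level, which gives the bound on the degrees.

Now consider any $1$-code for $H_{k,h}$ of length $\ell$, and let $f$ be given by Lemma~\ref{Potential}. Call a set $S$ \emph{full} if $|S|=4k$ and $\pi(S)\leq2^{6k}$. We claim that every full set $S\subseteq Z_j$ has a subset $S'$ such that
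\begin{equation}\label{Block}
|S'|=k,~~~\pi(S')\leq2^{4k}~~~{\rm and}~~~f(E_j(S'))\leq f(E_j(S))-2k.
\end{equation}

To see this, we construct sets $S=S_0\supset S_1\supset\ldots\supset S_{2k}$ with $|S_i|=4k-i$. Suppose that $S_i$ has been defined for some $i<2k$. By $(1^\circ)$, we have $\pi(S_i)\leq2^{6k+i}$. Thus $S_i$ is admissible, and $E_j(S_i)$ is an edge. Let $D=\{v\}$ be the set given for this edge by Lemma~\ref{Potential}(ii). Let $s\in S_i$ be the index of the cell containing $v$, and put $S_{i+1}=S_i\setminus\{s\}$. Then $v\notin E_j(S_{i+1})$, and so
$$f(E_j(S_{i+1}))\leq f(E_j(S_i))-1.$$
At the end, $|S_{2k}|=2k$ and $\pi(S_{2k})\leq2^{8k}$. By $(2^\circ)$, there is $S'\subseteq S_{2k}$ with $|S'|=k$ and $\pi(S')\leq2^{4k}$. As $f$ is monotone, this set satisfies~(\ref{Block}).

If $j<h$, then by $(3^\circ)$ the set $(S')^+\subseteq Z_{j+1}$ is again full, and by~(\ref{Refinement}) it describes the same set of vertices as $S'$. Moreover, $Z_1$ is full, since $|Z_1|=4k$ and $\pi(Z_1)=1$. Starting from $Z_1$, we may thus apply~(\ref{Block}) on the levels $1,2,\ldots,h$ in turn. The value of $f$ drops by at least $2kh$ in total, and hence $\ell\geq2kh$.
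\qed
\end{pf}

Taking $k=\lfloor(\log n)/42\rfloor$ and $h=\lfloor(\log n)/4\rfloor$ for large $n$, we obtain a hypergraph $H$ with at most $n$ vertices and at most $n$ edges for which
\begin{equation}\label{Explicit}
\beta_1(H)\geq\left(\frac1{84}-o(1)\right)\log^2n.
\end{equation}
The general lower bound needs only a more careful choice of parameters.

\medskip
\noindent{\sc Proof of Theorem~\ref{MainThm}}(b).
Set $y=\log(2\Delta/L)$, so that $B=L(t+y)$.

Suppose first that $y\leq100t$. Apply Observation~\ref{Dyadic} with $h=\lfloor L\rfloor\geq L/2$. By the definition of $L$, the resulting hypergraph $H$ has $t2^{h-1}\leq tr/\tau\leq r$ vertices, fewer than $n$ edges and maximum degree at most $\Delta$. Thus $H\in\mathcal{H}$, and
$$\beta_t(H)\geq\frac{tL}{4}\geq\frac{B}{404}.$$

Now suppose that $y>100t$. Let $H=H_{k,h}$, where
$$k=\left\lfloor\frac{y-1}{44}\right\rfloor~~~{\rm and}~~~h=\left\lceil\frac L4\right\rceil.$$
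Since $y>100$, we have $k\geq y/100>t$. In particular, $k\geq2$ and all edges have more than $t$ vertices. Furthermore,
$$2^{22k}\leq\sqrt{\Delta/L},~~~k\leq\tau/44,~~~h\leq L~~~{\rm and}~~~4^h\leq4\cdot2^{L/2}.$$
Therefore $H$ has at most $4k2^L\leq8kr/\tau\leq r$ vertices, and its maximum degree is at most $L\sqrt{\Delta/L}\leq\Delta$. The number of its edges is at most
$$2^{21k}4^h\leq2^{22k}2^{L/2}\leq\sqrt{\Delta}\cdot\sqrt n\leq n.$$
Hence $H\in\mathcal{H}$, and by Theorem~\ref{Construction},
$$\beta_t(H)\geq\beta_1(H)\geq2kh\geq\frac{yL}{200}\geq\frac{B}{202},$$
as required. \qed
\medskip

We next specialise Theorem~\ref{MainThm}. Take $\Delta=n$ and $r=m$. Then $1\leq L\leq\log n$, so $\log(2\Delta/L)=\Theta(\log n)$. As the hypergraphs in part~(b) have at most $r$ vertices, we obtain the following.

\begin{corollary}\label{GlobalCor}
Let $n\geq2$ and $m\geq t+\log n$. The largest value of $\beta_t(H)$ over all instances with at most $m$ messages and at most $n$ clients is
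$$\Theta\left((t+\log n)\cdot\min\left\{\log n,\ \log\frac{2m}{t+\log n}\right\}\right),$$
with absolute implied constants. The same holds for the optimal length of linear $t$-codes over any finite field.
\end{corollary}

For large $m$ this is~(\ref{NewGlobal}). To derive~(\ref{NewLocal}), take $t=1$ and $n$ large, and let $r,\Delta\geq2$ satisfy $\mu\geq2\log M$. Then $r\geq\tau$ and $L=\log(2r/\tau)\leq\log r$. If $r\leq\Delta$, then $L=\Theta(\log(r/\log\Delta))$ and $1+\log(2\Delta/L)=\Theta(\log\Delta)$. If $r>\Delta$, then $L=\Theta(\log r)$ and $1+\log(2\Delta/L)=\Theta(\log(\Delta/\log r))$. In both cases $B$ has the order stated in~(\ref{NewLocal}).

In the range $t\leq r<\tau$, which was excluded from Theorem~\ref{MainThm}, the largest value of $\beta_t$ is $\Theta(r)$. Indeed, over a large field the vectors $a_v=(1,\alpha_v,\ldots,\alpha_v^{r-1})$, with distinct $\alpha_v$, form a linear $t$-code of length $r$. For the lower bound, a single edge suffices if $r=t$. Otherwise we apply Theorem~\ref{MainThm}(b) with $2^{r-t}$ in place of $\Delta$, for which $B=r+1$.

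The lower bounds also tolerate errors. Suppose that all clients are required to decode correctly only on some set containing a fraction $\eta>0$ of $\Sigma^V$. Forming the classes in the proof of Lemma~\ref{Potential} within this set, we obtain a function with the same two properties and with values in $[0,\ell+\log_q(1/\eta)]$. Thus each lower bound decreases by at most $\log_q(1/\eta)$.

Theorem~\ref{Construction} has a consequence outside coding as well. If every edge of $H_{k,h}$ meets one of the sets $S_1,\ldots,S_\ell$ in exactly one vertex, then the sums over these sets form a $1$-code, so $\ell\geq2kh$. Consider the radio network in which a source is joined to all vertices of $H_{k,h}$, and every edge is represented by a receiver joined to its elements. A receiver hears a message only when exactly one of its neighbours transmits. With $k$ and $h$ chosen as for~(\ref{Explicit}), this is an explicit network of radius $2$ with $O(n)$ nodes in which broadcasting takes $\Omega(\log^2n)$ rounds. The existence of such networks was proved probabilistically in~\cite{ABLP}.

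Finally, unlike the result of~\cite{KP}, our bounds do not determine the leading constant. It would be interesting to know whether the largest value of $\beta_1(H)$ for $n$ clients is $(c+o(1))\log^2n$ for some constant $c$, and whether nonlinear codes can achieve a smaller constant than linear ones.

\end{document}
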